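\documentclass{amsart}
\usepackage{amssymb,amsmath}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\numberwithin{equation}{section}

\begin{document}
\title[Tubular neighborhoods of real submanifolds]
{On tubular neighborhoods of real submanifolds with CR singular points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a generic compact real submanifold of codimension $d<N$ in a complex $N$-manifold has a basis of $d$-strictly pseudoconvex tubular neighborhoods, whatever CR singular points it is forced to have. The number $d$ is optimal, and the statement fails for $d=N$. This improves a theorem of Slapar, who obtained such a basis for $d=2$ after a $\cC^0$ small isotopy. In codimension $2$ we also determine exactly which real analytic submanifolds with elliptic and hyperbolic complex points have such a basis.
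\end{abstract}
\maketitle

\section{Introduction}

Let $(X,J)$ be a complex manifold of dimension $N$, and let $Y\subset X$ be a smooth compact submanifold without boundary, of real codimension $d$ and dimension $m=2N-d$. Unless stated otherwise, we assume that $1\le d<N$. The complex tangent space $H_p=T_pY\cap JT_pY$ then has complex dimension at least $N-d>0$. The point $p$ is \emph{CR regular} if equality holds and \emph{CR singular} otherwise. The CR singular points form a closed set $S$. For a generic embedding $S$ is empty or a stratified set of dimension $d-2$, and characteristic classes often prevent it from being empty. The manifold $Y$ is \emph{minimal} at $p\in Y\setminus S$ if no submanifold $O\subset Y\setminus S$ of dimension less than $m$ passes through $p$ and satisfies $H_y\subset T_yO$ for all $y\in O$ \cite{Tu}.

As in \cite{S3}, a function is \emph{$q$-strictly pseudoconvex} at a point if its Levi form has at least $q$ positive eigenvalues there. Fix a Hermitian metric on $X$, let $\tau$ be the squared distance to $Y$, and let $\pi$ be the nearest point projection onto $Y$. A \emph{tube} is a domain
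\[\Omega=\{x:\ \tau(x)<R(\pi(x))\},\]
where $R$ is a small positive smooth function on $Y$. It is diffeomorphic to the normal bundle of $Y$. We call the tube \emph{$q$-strictly pseudoconvex} if it has a smooth defining function $\varphi$ which is $q$-strictly pseudoconvex on all of $\overline\Omega$. The boundary then has $q-1$ positive Levi eigenvalues, and the exhaustion $-\log(-\varphi)$ shows that $\Omega$ is $(N-q+1)$-complete in the sense of Andreotti and Grauert.

When $S$ is empty, it is classical that $Y$ has a basis of $d$-strictly pseudoconvex tubes; see \cite{Ch}. At a CR singular point the Levi form of $\tau$ loses rank, and the known constructions rely on explicit local models. Slapar found Stein tubular neighborhoods of real surfaces with flat hyperbolic points in complex surfaces \cite{S1}. For $d=2$ he then proved, in \cite{S2} for $N=3$ and in \cite{S3} for larger $N$, that a $\cC^0$ small isotopy reduces all CR singular points to two quadratic models, and that the new submanifold has a basis of $2$-strictly pseudoconvex tubular neighborhoods. The quadratic part at a CR singular point has continuous invariants \cite{Co,SSa}, so this isotopy cannot in general be $\cC^2$ small. More recently, Slapar and Strle \cite{SSt} used an explicit model along a surface of CR singular points to construct a sphere $S^4\subset\C^4$ with a Stein tubular neighborhood basis. We know of no general result for $2<d<N$ that allows CR singular points.

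We remove the restriction on the codimension, and we do not need any normal form.

\begin{theorem}\label{thm1}
Let $X$ be a complex $N$-manifold and $Y$ a compact manifold of dimension $2N-d$, where $1\le d<N$. The space of smooth embeddings $Y\hookrightarrow X$, with the $\cC^\infty$ topology, contains an open dense set of embeddings whose images have a neighborhood basis of $d$-strictly pseudoconvex tubes. In particular, every embedding acquires such a basis after a $\cC^\infty$ small isotopy.
\end{theorem}

\begin{remark}
The number $d$ cannot be increased. If $\Omega$ is a neighborhood of $Y$ contained in a tube, then $\Omega$ retracts onto $Y$, so $H_m(\Omega;\Z_2)\neq0$. A $(d+1)$-strictly pseudoconvex exhaustion of $\Omega$ could be perturbed to a Morse function with all indices at most $2N-d-1=m-1$, which is impossible. The theorem is also false for $d=N\ge2$. In that case elliptic points in the sense of Bishop survive small perturbations, and the analytic discs attached near them \cite{Bis} rule out a Stein neighborhood basis.
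\end{remark}

Theorem \ref{thm1} follows from a criterion that involves no perturbation.

\begin{theorem}\label{thm2}
Let $Y\subset X$ be a smooth compact submanifold of codimension $d$, where $1\le d<N$. Suppose that
\begin{itemize}
\item[i)] $S$ is contained in a countable union of totally real submanifolds of $Y$,
\item[ii)] $Y$ is minimal at all CR regular points in some neighborhood of $S$.
\end{itemize}
Then $Y$ has a neighborhood basis of $d$-strictly pseudoconvex tubes.
\end{theorem}

In the setting of \cite{S3} we can identify the obstruction. Let $d=2$ and $N=n+1$. The CR singular points are now called \emph{complex points}, and near each of them $Y$ is a graph
\begin{equation}\label{form}
w=F(z)=Q(z)+O(|z|^3),\qquad Q(z)=\bar z^TAz+\Real(z^TBz),
\end{equation}
in holomorphic coordinates $(z,w)\in\C^n\times\C$, with $B=B^T$. The point is \emph{nondegenerate} if the real linear map $z\mapsto Az+\bar B\bar z$ is invertible. The nondegenerate points are the elliptic and hyperbolic points of \cite{S3}, and they are isolated. We call a complex point \emph{definite} if the coordinates can be chosen so that $Q$ is real valued and positive definite, and \emph{flat} if in some holomorphic coordinates $Y$ lies locally in $\{\Imag w=0\}$. At a definite point $A$ is a complex multiple of a Hermitian matrix, so for $n\ge2$ such points do not occur generically. They are the points that appear in the work on Levi flat fillings \cite{DTZ,FHYZ}, where the terminology is different.

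\begin{theorem}\label{thm3}
Let $n\ge2$, and let $Y$ be a smooth compact $2n$-dimensional submanifold of a complex $(n+1)$-manifold, with only nondegenerate complex points. Assume that $Y$ is real analytic near its definite complex points, if there are any. The following are equivalent:
\begin{itemize}
\item[a)] $Y$ has a neighborhood basis of $2$-strictly pseudoconvex tubes,
\item[b)] $Y$ has a basis of $n$-complete neighborhoods,
\item[c)] no complex point of $Y$ is both definite and flat.
\end{itemize}
In particular, {\rm a)} holds if $Y$ is merely smooth and has no definite complex points.
\end{theorem}

We first surround $S$ by a small $d$-strictly pseudoconvex domain and then attach to it a much thinner tube around the rest of $Y$. This follows the pattern of the handle attachments of Eliashberg \cite{El} and of Forstneri\v c and Kozak \cite{FK}. The corner is difficult to round off only where the boundary of the first domain is tangent to $H$. The main new step is Proposition \ref{perturb}, which creates a large positive Levi eigenvalue at all such points while keeping the positive eigenvalues that are already there.

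\section{On CR singular points of generic embeddings}

In local coordinates an embedding is a map $\iota$ from an open set in $\R^m$ to $\C^N$. We write $D(x)$ for its Jacobian, regarded as a complex $N\times m$ matrix. The kernel of $D(x)$ in $\C^m$ consists of the vectors $V+iJV$ with $V\in H_x$. Hence $x\in S$ if and only if $D(x)$ is not surjective. A submanifold $M\subset Y$ is totally real at $x$ if and only if $D(x)$ is injective on $T_xM\otimes\C$.

\begin{proposition}\label{generic}
The embeddings which satisfy condition {\rm i)} of Theorem \ref{thm2} and are minimal at every CR regular point contain an open dense set.
\end{proposition}

\begin{proof}
Let $k=2m$, and let $\mathcal J$ be the space of $k$-jets of maps $(\R^m,0)\to(\C^N,0)$. We show that if one of the two properties fails, then at some point the $k$-jet of the embedding, in any coordinates centered there, belongs to a fixed semialgebraic subset of $\mathcal J$ of codimension greater than $m$. We use that a projection of a semialgebraic set is semialgebraic and has no larger dimension. Parameters and codimensions are counted over $\R$.

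Suppose first that i) fails. We begin with a reduction in the spirit of \cite{DF,DM}. Let $\Sigma$ be the set of points of $S$ that have no neighborhood in $S$ covered by countably many totally real submanifolds of $Y$. By second countability $S\setminus\Sigma$ is covered in this way. So $\Sigma\ne\emptyset$, and no nonempty relatively open subset of $\Sigma$ lies in a totally real submanifold of $Y$. Let $M\subset Y$ be a submanifold of least dimension that contains a nonempty relatively open subset $\Sigma'$ of $\Sigma$. If a smooth function on an open subset of $M$ vanishes on $\Sigma'$, then so do its first derivatives, since otherwise its zero set would contradict the choice of $M$. By induction, the function vanishes to infinite order on $\Sigma'$.

After shrinking $\Sigma'$, the ranks of $D$ and of $D|_{TM\otimes\C}$ are constant on $\Sigma'$. The first map is not surjective there, and the second is not injective. Center the coordinates at a point of $\Sigma'$. By Cramer's rule, there are a smooth row vector $\lambda\ne0$ and a smooth section $V+iW\neq0$ of $TM\otimes\C$, defined on $M$ near $0$, with
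\[\lambda D=0,\qquad D(V+iW)=0\qquad\text{on }\Sigma'.\]
Multiplying by nonvanishing functions, we arrange that one component of $\lambda$ and one component of $V$ are identically $1$. Both equations hold to infinite order on $M$ at $0$. Along the integral curve $\gamma$ of $V$ with $\gamma(0)=0$ we therefore have
\begin{equation}\label{curve}
\lambda(t)D(\gamma(t))\equiv0,\qquad D(\gamma(t))\bigl(\gamma'(t)+iW(t)\bigr)\equiv0\pmod{t^k}.
\end{equation}
Let $Z_1\subset\mathcal J$ be the set of jets for which \eqref{curve} has a solution $(\gamma,W,\lambda)$ such that $\gamma(0)=0$, one component of $\gamma$ is $t$, and one component of $\lambda$ is $1$. The Taylor coefficients of $\gamma$, $W$ and $\lambda$ that enter \eqref{curve} give
\[k(m-1)+km+2k(N-1)=k(2m+2N-3)\]
parameters. Fix them, and put $\mathcal R=\C[t]/(t^k)$. The linear map $\mathcal J\to\mathcal R^{N\times m}$ that sends $\iota$ to $D\circ\gamma$ is onto. Indeed, after a change of the variable $x$ the curve is the $x_1$-axis, and
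\[\iota(x)=\int_0^{x_1}D_1(t)\,dt+\sum_{j\ge2}x_jD_j(x_1)\]
has prescribed columns $D_1,\ldots,D_m$ along it. Each of $\lambda$ and $\gamma'+iW$ has a component that is invertible in $\mathcal R$. In suitable bases, \eqref{curve} thus says that one row and one column of a matrix over $\mathcal R$ vanish. These are $2k(m+N-1)$ independent linear conditions, so $Z_1$ has codimension at least $k>m$.

Suppose next that $Y$ is not minimal at the CR regular point $0$. Let $O$ be a submanifold of dimension $e<m$ through $0$ with $H\subset TO$. Parametrize it as a graph $s\mapsto\gamma(s)$ over $e$ of the coordinates, and put $u=\iota\circ\gamma$. Since $\ker D\subset TO\otimes\C$, the Jacobian of $u$ has constant complex rank $r=e-(m-N)<e$, and $N-r=m-e$. After permuting coordinates,
\begin{equation}\label{minor}
\frac{\del(u_1,\ldots,u_r)}{\del(s_1,\ldots,s_r)}(0)\neq0,\qquad
\frac{\del(u_1,\ldots,u_r,u_j)}{\del(s_1,\ldots,s_{r+1})}=O(|s|^k)\quad(r<j\le N).
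\end{equation}
Let $Z_2\subset\mathcal J$ be the set of jets that satisfy \eqref{minor} for some $e$, some ordering of the coordinates and some graph $\gamma$. Fix the $k$-jets of $\gamma,\iota_1,\ldots,\iota_r$. The second condition reads $\Xi u_j=O(|s|^k)$, where $\Xi$ is a fixed complex vector field with $\Xi(0)\ne0$. Solving degree by degree, we see that the $(k-1)$-jet of $\Xi u_j$ can be prescribed by the choice of $\iota_j$. So we have $2(m-e)\binom{k-1+e}{e}$ independent linear conditions on $\iota_{r+1},\ldots,\iota_N$. The $k$-jet of $\gamma$ depends on at most $(m-e)\binom{k+e}{e}$ parameters. The difference is
\[(m-e)\binom{k-1+e}{e}\frac{k-e}{k}\ge k-e>m,\]
so $Z_2$ also has codimension greater than $m$.

The closure $Z$ of $Z_1\cup Z_2$ is a finite union of submanifolds of codimension greater than $m$. Given an embedding, cover $Y$ by finitely many compact sets, each contained in a chart of $Y$ and mapped into a holomorphic chart of $X$. Among nearby embeddings, those whose $k$-jets (with constant terms dropped) avoid $Z$ over these compact sets form an open set. This set is dense by the jet transversality theorem.
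\end{proof}

\section{Maxima along complex tangents}

Let $f$ be a smooth real function on $Y$. We call $y\in Y\setminus S$ a \emph{CR maximum} of $f$ if there is a submanifold $O\subset Y\setminus S$ through $y$, with $H\subset TO$ along $O$, such that $f|_O$ has a local maximum at $y$. The maximum need not be strict. If $Y$ is minimal at $y$ and $df_y\ne0$, then $y$ is not a CR maximum.

Fix a compact set $K\subset Y\setminus S$, and fix finitely many vector fields $V_j$ on $Y$ that are supported in $Y\setminus S$, are tangent to $H$, and span $H$ near $K$. For a word $\omega=(W_1,\ldots,W_l)$ in these fields and $t\in\R^l$ we write
\[\Phi_\omega^t=\exp(t_lW_l)\circ\cdots\circ\exp(t_1W_1),\qquad |t|=|t_1|+\cdots+|t_l|.\]
Gronwall's inequality gives a constant $C$, independent of the word, with
\begin{equation}\label{gronwall}
\|f\circ\Phi^t_\omega-f\|_{\cC^2}\le C|t|\qquad\text{for }|t|\le1.
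\end{equation}
The next lemma is proved by Sussmann's orbit argument \cite{Su}.

\begin{lemma}\label{paths}
If $y\in K$ is not a CR maximum of $f$, then for every $\delta>0$ there are $\omega$ and $t$ with $|t|<\delta$ and $f(\Phi^t_\omega(y))>f(y)$.
\end{lemma}

\begin{proof}
Suppose that this fails for some $\delta$. Let $r$ be the largest rank of the maps $t\mapsto\Phi_\omega^t(y)$, over all words and all $|t|<\delta$. After decreasing $\delta$, we may assume that this rank is attained at some $t$ with $|t|<\delta/2$. Following the corresponding path by its reverse, we get a word $\omega'$ and $t'$ with $|t'|<\delta$ and $\Phi^{t'}_{\omega'}(y)=y$. The rank at $t'$ is at least $r$, so it equals $r$ near $t'$. A small neighborhood of $t'$ is therefore mapped onto an $r$-dimensional submanifold $O$ through $y$. Every $V_j$ is tangent to $O$, since otherwise appending $V_j$ to $\omega'$ with time $0$ would raise the rank. As $f\le f(y)$ on $O$, the point $y$ is a CR maximum.
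\end{proof}

We write $\nabla^2$ for the Riemannian Hessian on $Y$.

\begin{proposition}\label{perturb}
Suppose that $f$ has no CR maxima in $K$. For all $\eps,M>0$ there is a smooth real function $\eta$ on $Y$ such that
\begin{itemize}
\item[i)] $\|\eta\|_{\cC^1}<\eps$, and $\nabla^2\eta(v,v)\ge-\eps|v|^2$ for all $v\in TY$,
\item[ii)] if $y\in K$ and $d(f+\eta)$ vanishes on $H_y$, then $\nabla^2\eta(v,v)>M$ for some unit vector $v\in H_y$.
\end{itemize}
\end{proposition}

\begin{proof}
We take a penalized maximum of the functions $f\circ\Phi^t_\omega$, as in a sup-convolution, and then smooth it. By \eqref{gronwall} we can choose $\delta>0$ so that $\|f\circ\Phi^t_\omega-f\|_{\cC^2}<\eps/10$ whenever $|t|<2\delta$. We apply Lemma \ref{paths} at the points of $K$, pass to a finite cover, and concatenate the words, giving time $0$ to unused letters. This yields one word $\omega=(W_1,\ldots,W_l)$, a finite set $T\subset\{|t|<\delta\}$ and $\theta\in(0,\eps/10)$ with
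\[\max_{t\in T}f\circ\Phi^t_\omega>f+\theta\quad\text{on }K.\]
Choose $0<\mu<\delta/l$ and put
\[\ell(t)=\sum_{j=1}^l\sqrt{t_j^2+\mu^2},\qquad \Delta=\{\ell<2\delta\},\qquad c(t)=\frac{c_0}{2\delta-\ell(t)}.\]
Then $T\cup\{0\}\subset\Delta\subset\{|t|<2\delta\}$. We take $c_0>0$ so small that $c<\theta$ on $T\cup\{0\}$. The function $c$ tends to $+\infty$ at the boundary of $\Delta$, and $\del c/\del t_j\neq0$ whenever $t_j\ne0$. Let
\[f_t=f\circ\Phi^t_\omega-c(t),\qquad f^*=\max_{t\in\Delta}f_t.\]
The function $f^*$ is Lipschitz, and $|f^*-f|\le\eps/10$.

Let $y\in K$ and $f_t(y)=f^*(y)$. Since $f^*(y)>f(y)>f_0(y)$, we have $t\ne0$. If $j$ is the first index with $t_j\neq0$, then $\Phi^t_\omega$ begins with the flow of $W_j$. Since $t$ is an interior maximum point,
\[(W_jf_t)(y)=\frac{\del}{\del t_j}f(\Phi^t_\omega(y))=\frac{\del c}{\del t_j}(t)\ne0.\]
So $df_t$ does not vanish on $H_y$. The sublevel sets of $f^*(y)-f_t(y)$ in $K\times\Delta$ are compact. Hence there are $b>0$ and $\gamma\in(0,\eps/10)$ such that
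\begin{equation}\label{active}
y\in K,\quad f_t(y)\ge f^*(y)-\gamma\quad\Longrightarrow\quad\bigl\|df_t|_{H_y}\bigr\|\ge b.
\end{equation}
Choose finitely many of the functions $f_t$, say $u_1,\ldots,u_I$, with $\max_iu_i>f^*-\gamma$ on $Y$. For large $\lambda$ put
\[u=\frac1\lambda\log\sum_{i=1}^Ie^{\lambda u_i},\qquad p_i=e^{\lambda(u_i-u)},\qquad\eta=u-f.\]
Then $\sum p_i=1$, $0\le u-\max_iu_i\le\lambda^{-1}\log I$, $du=\sum p_i\,du_i$, and
\[\nabla^2\eta(v,v)=\sum_ip_i\nabla^2(u_i-f)(v,v)+\lambda\sum_ip_i\bigl(du_i(v)-du(v)\bigr)^2.\]
This gives i). Suppose that $y\in K$ and $du$ vanishes on $H_y$. Take $i$ for which $u_i(y)$ is largest. Then $p_i(y)\ge1/I$, and \eqref{active} gives a unit vector $v\in H_y$ with $|du_i(v)|\ge b$. Thus $\nabla^2\eta(v,v)\ge-\eps+\lambda b^2/I$, which exceeds $M$ for large $\lambda$.
\end{proof}

The next two lemmas are used only for Theorem \ref{thm3}. Let $n\ge2$, and let $Y$ be given by \eqref{form} near a nondegenerate complex point. We use $z$ as a coordinate on $Y$ and put $\beta=|z|^2$. For small $z\ne0$, the space $H_z$ is the complex hyperplane $\{v\in\C^n:\sum F_{\bar z_j}\bar v_j=0\}$. It is spanned by the real and imaginary parts of the fields
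\begin{equation}\label{fields}
F_{\bar z_j}\frac{\del}{\del\bar z_k}-F_{\bar z_k}\frac{\del}{\del\bar z_j}.
\end{equation}
Let $\mathfrak g_F$ be the real Lie algebra generated by these real and imaginary parts. Let $\Gamma_F$ be the set of small $z\ne0$ with
\[V\beta(z)=0\quad\text{and}\quad V(V\beta)(z)\le0\qquad\text{for all }V\in\mathfrak g_F.\]
This set is closed in the punctured ball and contains all CR maxima of $\beta$ there. For the quadric $w=Q(z)$ we define $\Gamma_Q$ in all of $\C^n\setminus\{0\}$.

Suppose that $O$ is an integral manifold of $\mathfrak g_F$ through $z\in\Gamma_F$, meaning that its tangent spaces are the spaces of values of $\mathfrak g_F$. Then $z$ is a critical point of $\beta|_O$ with negative semidefinite Hessian, and
\begin{equation}\label{dimension}
\dim O=2n-1.
\end{equation}
Indeed, $O$ is not open because $d\beta_z\neq0$. If its dimension were $2n-2$, it would be a complex submanifold of $\C^n$ of positive dimension, and $\beta|_O$ would be strictly plurisubharmonic.

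We use the theorem of Blaschke, Deicke and Calabi that a connected elliptic affine hypersphere with complete Blaschke metric is an ellipsoid (\cite{Ca}; see also \cite[Theorem 11]{BC}). Related restrictions on the quadratic part of nowhere minimal submanifolds were found by Fang and Huang \cite{FH}.

\begin{lemma}\label{quadric}
If the complex point is not definite, then $\beta$ has no CR maxima in some punctured neighborhood of it.
\end{lemma}

\begin{proof}
Suppose that $z_\nu\in\Gamma_F$ and $z_\nu\to0$. Put $F_\nu(z)=|z_\nu|^{-2}F(|z_\nu|z)$. Then $z_\nu/|z_\nu|\in\Gamma_{F_\nu}$, and $F_\nu\to Q$ with all derivatives on compact sets. Passing to the limit in each fixed linear combination of iterated brackets, we see that any limit point $y$ of $z_\nu/|z_\nu|$ lies in $\Gamma_Q$.

For $F=Q$ the fields \eqref{fields} are linear and divergence free. So $\mathfrak g_Q$ generates a connected Lie subgroup $G\subset \mathrm{SL}(2n,\R)$. By \eqref{dimension}, the orbit $O=Gy$ is an immersed hypersurface, and $T_yO$ is orthogonal to $y$. By homogeneity the position vector $z$ is transverse to $O$ everywhere. Define a symmetric form $h$ on $O$ by
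\[D_VW\equiv-h(V,W)\,z\pmod{TO},\]
where $D$ is the flat connection. At $y$ the Hessian of $\beta|_O$ equals $2|V|^2-2h(V,V)$. It is negative semidefinite, so $h$ is positive definite at $y$. Being $G$-invariant, $h$ is a complete Riemannian metric on $O$.

For $c>0$ the transverse field $-cz$ has tangential derivatives, and it induces the metric $h/c$ and the volume density $|\det(\,\cdot\,,cz)|$. This density and the Riemannian density of $h/c$ are both $G$-invariant, so they agree for a suitable $c$. Then $-cz$ is the Blaschke normal, and $O$ is a complete elliptic affine hypersphere with center $0$. Hence $O=\{q=1\}$ for a positive definite real quadratic form $q$.

Since $H_z\subset T_zO$, the space $H_z$ is the complex tangent space of $O$. Thus
\[Q_{\bar z_j}q_{\bar z_k}=Q_{\bar z_k}q_{\bar z_j}\]
on $O$, and by homogeneity on $\C^n$. The $q_{\bar z_j}$ are $n\ge2$ linearly independent linear forms. Unique factorization in $\C[z,\bar z]$ gives $Q_{\bar z_j}=\zeta q_{\bar z_j}$ for all $j$, with one constant $\zeta$, which is nonzero by nondegeneracy. So $Q-\zeta q$ is holomorphic. In the coordinate $(w-Q+\zeta q)/\zeta$ the quadratic part becomes $q$, and the point is definite.
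\end{proof}

By the Takagi factorization, the quadratic part at a definite point can be written as $\sum\bigl(|z_j|^2+\lambda_j(z_j^2+\bar z_j^2)\bigr)$ with $0\le\lambda_j<1/2$. Huang and Yin \cite[Theorem 1.3]{HY} proved that for $n\ge2$ a real analytic submanifold with such a quadratic part is flat at the complex point if it is nonminimal at all nearby CR regular points.

\begin{lemma}\label{analytic}
If $F$ is real analytic and the complex point is definite but not flat, then $\beta(\Gamma_F)$ has measure zero.
\end{lemma}

\begin{proof}
By Nagano's theorem \cite{Na}, a small ball around $0$ is a disjoint union of connected immersed integral manifolds of $\mathfrak g_F$. By the theorem of Huang and Yin, one of them has dimension $2n$. So the determinant of some $2n$ fields from $\mathfrak g_F$ is a nonzero real analytic function. Its zero set has $\sigma$-finite $(2n-1)$-dimensional measure and contains all the integral manifolds of dimension $2n-1$. There are therefore only countably many of those. By \eqref{dimension}, each point of $\Gamma_F$ is a critical point of the restriction of $\beta$ to one of them, and Sard's theorem applies.
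\end{proof}

\section{Proof of main theorems}

We return to an arbitrary codimension $1\le d<N$. For a real function $u$ and $v\in TX$ we write, in holomorphic coordinates, $\del u(v)=\sum u_{z_j}v_j$ and
\[Lu(v)=\sum u_{z_j\bar z_k}v_j\bar v_k=\tfrac14\bigl(D^2u(v,v)+D^2u(Jv,Jv)\bigr).\]
Thus $L(g\circ u)=g'Lu+g''|\del u|^2$. Subspaces of $TX$ and their dimensions are complex in this section. We shorten ``$d$-strictly pseudoconvex'' to \emph{$d$-positive}. We use the following elementary fact about Hermitian forms:
\begin{itemize}
\item[$(*)$] if $\Theta_2\ge0$ and $\Theta_1$ is positive definite on the null space of $\Theta_2$, then $\Theta_1+\lambda\Theta_2$ is positive definite for all large $\lambda$.
\end{itemize}

Fix a compact tubular neighborhood $U=\{\tau\le r\}$ of $Y$, with $r<1$ as small as we wish. It is enough to find one $d$-strictly pseudoconvex tube inside $U$. Let $\cP$ be the set of smooth functions $\rho$ on $U$ such that
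\begin{itemize}
\item $\rho=\hat\rho(\pi,\tau)$, where $\hat\rho(y,t)$ is smooth on $Y\times[0,r]$ and $\del\hat\rho/\del t>0$,
\item $\rho>0$ on the boundary $bU$,
\item $\rho$ is $d$-positive at every point of $\{\rho\le0\}$.
\end{itemize}
For example $1+\tau\in\cP$. If $\rho\in\cP$ and $c>0$, then $\rho+c\in\cP$. In the next two lemmas, $\beta\ge0$ is a smooth function on $Y$ and $\sigma=\tau+\beta\circ\pi$. The first one is the usual logarithmic cutoff.

\begin{lemma}\label{cutoff}
For all $\kappa,\eps>0$ there is a smooth nondecreasing function $g\colon[0,\infty)\to[0,\eps]$, equal to $\kappa t$ near $0$ and constant on $[\eps,\infty)$, such that $L(g\circ\sigma)(v)\ge-\eps|v|^2$ on $U$.
\end{lemma}

\begin{proof}
Since $\tau$ and $\beta$ are smooth and nonnegative, $\|\del\sigma\|^2\le C\sigma$ on $U$, and $L\sigma\ge0$ on $\{\sigma=0\}$. Choose $\delta<\min(\eps,\eps/\kappa)$ with $\kappa L\sigma(v)\ge-\frac\eps2|v|^2$ on $\{\sigma\le\delta\}$. Let $\xi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Define $g$ by $g(0)=0$ and $g'(t)=\kappa\,\xi(\mu\log(t/\delta))$. Then $0\le g'\le\kappa$ and $|tg''(t)|\le\kappa\mu\sup|\xi'|$. So $|g''(\sigma)|\,\|\del\sigma\|^2\le\eps/2$ if $\mu>0$ is small.
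\end{proof}

\begin{lemma}\label{absorb}
Let $\rho\in\cP$, and suppose that $L\sigma$ is positive definite at every point of $\{\sigma=0\}$. For every small $\eps>0$ there is a smooth nondecreasing function $G\le0$, vanishing on $[\eps,\infty)$, such that $\rho+G(\sigma)$ belongs to $\cP$ and is negative on $\{\sigma=0\}$.
\end{lemma}

\begin{proof}
Choose $\kappa$ with $L\rho+\kappa L\sigma>0$ on $\{\sigma=0\}$. Let $\eps<r$ be so small that $L\rho-\eps|\cdot|^2$ has $d$ positive eigenvalues on $\{\rho\le\eps\}$. With $g$ from Lemma \ref{cutoff}, put $\rho_1=\rho+g(\sigma)-g(\eps)$. Then $\rho-\eps\le\rho_1\le\rho$, so $\rho_1$ is $d$-positive on $\{\rho_1\le0\}$.

Choose $\delta<\eps$ so that $L\rho_1$ and $L\sigma$ are positive definite on $\{\sigma\le\delta\}$. Let $g_1$ be smooth and nondecreasing, with $g_1=0$ on $[\delta,\infty)$ and $g_1(0)<-\max_U|\rho|$. On $\{\sigma\le\delta\}$ the Levi form of $\rho_1+g_1(\sigma)$ is positive definite on $\ker\del\sigma$, which has dimension at least $N-1\ge d$. Elsewhere this function equals $\rho_1$, and on $bU$ it equals $\rho$. So $G=g-g(\eps)+g_1$ has the required properties.
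\end{proof}

\begin{proposition}\label{tube}
Let $\rho_0\in\cP$ and $f=\rho_0|_Y$. Suppose that $f<0$ on $S$, and that $f$ has neither critical points nor CR maxima in a neighborhood of $\{f=0\}$. Then $U$ contains a $d$-strictly pseudoconvex tube.
\end{proposition}

\begin{proof}
\emph{Step 1: perturbation of $\rho_0$.} Choose $a>0$ so that $f<-3a$ on $S$, $\rho_0>3a$ on $bU$, $\rho_0$ is $d$-positive on $\{\rho_0\le3a\}$, and $f$ has no critical points and no CR maxima in $K=\{|f|\le3a\}$. Put $Y'=\{f\ge-3a\}$.

Extend the orthogonal complement of $H$ in $TX|_{Y\setminus S}$ to a smooth complex subbundle $E\subset TX$ of rank $d$ over $\pi^{-1}(Y\setminus S)$. Let $v_E$ denote the orthogonal projection of $v$ to $E$. Along $Y$ the form $L\tau$ is nonnegative, with null space $H$. Since $Y'$ is a compact subset of $Y\setminus S$, there are $b,C_1>0$ with
\begin{equation}\label{levitau}
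L\tau(v)\ge2b|v_E|^2-C_1\sqrt\tau\,|v|^2\qquad\text{on }\pi^{-1}(Y').
\end{equation}
Put $C_0=1+\max_U\|\del\rho_0\|$ and $s_0=C_0/\sqrt b$. For a function $\eta$ on $Y$ we have, uniformly on $U$,
\[4L(\eta\circ\pi)(v)=\nabla^2\eta(\pi_*v,\pi_*v)+\nabla^2\eta(\pi_*Jv,\pi_*Jv)+O(\|\eta\|_{\cC^1}|v|^2).\]
We take $\eta$ from Proposition \ref{perturb}, with $\eps$ small and $M$ large, and put $\rho=\rho_0+\eta\circ\pi$. Then
\begin{itemize}
\item $|\rho-\rho_0|<a$ and $\|\del\rho\|\le C_0$ on $U$, and $\del\rho\ne0$ on $K$,
\item $\rho$ is $d$-positive on $\{\rho\le2a\}$,
\item if $y\in K$ and $\del\rho$ vanishes on $H_y$, then $L\rho(v_y)>C_1s_0$ for some unit vector $v_y\in H_y$.
\end{itemize}

\emph{Step 2: an auxiliary function.} For $\kappa>0$ consider the Hermitian form
\[\Theta_0(v)=L\rho(v)-C_1s_0|v|^2+2b\kappa|v_E|^2.\]
We claim that for large $\kappa$ the following holds on a neighborhood of $K$ in $U$:
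\begin{equation}\label{kernel}
\Theta_0\text{ is positive definite on a $d$-dimensional subspace of }\ker\del\rho.
\end{equation}
Since $\del\rho\ne0$ on $K$, this condition is open there, and it is preserved when $\kappa$ increases. By compactness it suffices to find $\kappa$ for a single $y\in K$. If $\del\rho$ does not vanish on $H_y$, then $\ker\del\rho$ contains a complement of $H_y$. This complement has dimension $d$, and $|v_E|^2$ is positive definite on it. If $\del\rho$ vanishes on $H_y$, then by $(*)$ the form $\Theta_0$ is positive definite on $E_y\oplus\C v_y$ for large $\kappa$. This space has dimension $d+1$, and we intersect it with $\ker\del\rho$. The claim follows.

Let $h$ be a smooth function with $0\le h'\le1$, equal to $t$ for $t\le a$ and constant for $t\ge2a$. Fix $\kappa$ so large that \eqref{kernel} holds near $K$ and
\begin{equation}\label{kappa}
L(h\circ\rho)(v)+b\kappa|v|^2>0\qquad\text{on $U$, for }v\neq0.
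\end{equation}
By Lemma \ref{cutoff} with $\sigma=\tau$, there is a nondecreasing $g$ with $0\le g<a$ and $g(t)=\kappa t$ near $0$, such that $\rho+g(\tau)$ is $d$-positive on $\{\rho\le a\}$. Put
\[\psi=h(\rho)+g(\tau).\]
Then $\psi<3a$ on $U$ and $\psi\ge a$ on $bU$. On $\{\psi<a\}$ we have $\rho<a$, so $\psi$ is $d$-positive there.

As $\delta\to0$, the compact sets $W=\{\tau\le\delta,\ \psi\ge-2a\}$ decrease to $Y\cap\{\rho\ge-2a\}$, which lies in $\{f>-3a\}$. The sets $W\cap\{\rho\le2a\}$ decrease to a subset of $K$. We can therefore fix $\delta<r$ so that $\pi(W)\subset Y'$, \eqref{kernel} holds on $W\cap\{\rho\le2a\}$, $g(t)=\kappa t$ for $t\le2\delta$, and $C_1\sqrt\delta\le b$. By \eqref{levitau},
\begin{equation}\label{onE}
L\tau(v)\ge b|v|^2\qquad\text{on $W$, for }v\in E.
\end{equation}

\emph{Step 3: the main estimate.} Let $x\in W\setminus Y$ and $\mu\ge0$. At $x$ put
\begin{equation}\label{forms}
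\alpha=\del\psi+\mu\,\del\tau,\qquad\Theta=L\psi+\mu L\tau-\frac\mu\tau|\del\tau|^2.
\end{equation}
We claim that there is a $d$-dimensional subspace $P\subset T_xX$ such that $\Theta$ is positive definite on $P\cap\ker\alpha$. Write $s=\kappa+\mu$ and $h'=h'(\rho(x))$. Then
\[\alpha=h'\del\rho+s\,\del\tau,\qquad\Theta=L(h\circ\rho)+sL\tau-\frac\mu\tau|\del\tau|^2.\]

Suppose that $s\sqrt\tau\ge s_0h'$. We take $P=E_x$. For a unit vector $v\in P\cap\ker\alpha$,
\[|\del\tau(v)|^2=\frac{(h')^2|\del\rho(v)|^2}{s^2}\le\frac{C_0^2}{s_0^2}\,\tau=b\tau.\]
By \eqref{onE} and \eqref{kappa}, $\Theta(v)\ge L(h\circ\rho)(v)+sb-\mu b>0$.

Suppose that $s\sqrt\tau<s_0h'$. Then $h'>0$, so $\rho(x)<2a$, and we take for $P$ the subspace from \eqref{kernel}. A nonzero $v\in P\cap\ker\alpha$ satisfies $\del\rho(v)=0$, and hence also $\del\tau(v)=0$. Using \eqref{levitau} and $s\ge h'\kappa$, we get
\begin{align*}
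\Theta(v)&=h'L\rho(v)+sL\tau(v)\\
&\ge h'L\rho(v)+2bs|v_E|^2-C_1s\sqrt\tau\,|v|^2\ge h'\Theta_0(v)>0.
\end{align*}

\emph{Step 4: the tube.} Let $\chi$ be a smooth convex nondecreasing function on $\R$ with $\chi=0$ on $(-\infty,0]$ and $\chi(2a)=3a$. For small $\eps>0$ put
\[\phi=\psi-3a+\chi(\psi+2a+\eps\log\tau).\]
The last term vanishes near $Y$, so $\phi$ is smooth on $U$ and negative on $Y$. If $\psi+\eps\log\tau>0$, then $\psi>0$ and $\phi>0$. For small $\eps$ we therefore have
\begin{equation}\label{far}
\{\phi\le0,\ \tau\ge\delta\}\subset\{\psi\le\eps|\log\delta|\}\subset\{\psi\le a/2\}.
\end{equation}
In particular $\phi>0$ on $bU$. Moreover $\phi$ is a function of $(\pi,\tau)$ that is nondecreasing in $\tau$. At a zero of $\phi$ we have $\chi=3a-\psi>0$. Hence $\chi'>0$ there, and the derivative of $\phi$ in $\tau$ is positive. So $\Omega=\{\phi<0\}$ is a tube with defining function $\phi$.

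We check that at each $x\in\overline\Omega$ the form $L\phi+\lambda|\del\phi|^2$ has $d$ positive eigenvalues for large $\lambda$. Off $Y$, the convexity of $\chi$ gives
\[\del\phi=(1+\chi')\,\alpha,\qquad L\phi\ge(1+\chi')\,\Theta,\]
where $\alpha$ and $\Theta$ are defined by \eqref{forms} with
\[\mu=\frac{\eps\chi'}{(1+\chi')\tau}\le\frac\eps\tau.\]
There are four cases.
\begin{itemize}
\item If $\tau(x)\ge\delta$, then $x$ lies in the compact set $\{\psi\le a/2\}$ by \eqref{far}, and $\psi$ is $d$-positive on this set. Since $\Theta=L\psi+O(\eps)$ uniformly for $\tau\ge\delta$, the function $\phi$ is $d$-positive at all such points once $\eps$ is small. We now fix $\eps$.
\item If $\psi(x)\le-2a$, then $\phi=\psi-3a$ near $x$, and $\psi$ is $d$-positive at $x$.
\item If $x\in W\cap Y$, then $L\phi=L(h\circ\rho)+\kappa L\tau$ is positive definite on $E_x$ by \eqref{kappa} and \eqref{onE}.
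\item If $x\in W\setminus Y$, we apply $(*)$ on the subspace $P$ from Step 3.
\end{itemize}
By compactness, one value of $\lambda$ works on all of $\overline\Omega$. Then $e^{\lambda\phi}-1$ is a defining function of $\Omega$ that is $d$-positive on $\overline\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Write $S$ as a countable union of compact sets $S_j$, each contained in a totally real submanifold $M_j$ that is given by $x_1=\cdots=x_l=0$ in some chart of $Y$. Take a smooth nonnegative function on $Y$ with zero set $S_j$. Add to it $\xi^2(x_1^2+\cdots+x_l^2)$, where $\xi$ is supported in the chart and equals $1$ near $S_j$. Call the sum $\beta_j$, and put $\sigma_j=\tau+\beta_j\circ\pi$. On $\{\sigma_j=0\}=S_j$ the real Hessian of $\sigma_j$ is nonnegative, and its null space lies in $TM_j$. As $M_j$ is totally real, $L\sigma_j$ is positive definite there.

Starting from $1+\tau$ and applying Lemma \ref{absorb} to $\sigma_1,\sigma_2,\ldots$, we obtain functions $\rho_1\ge\rho_2\ge\cdots$ in $\cP$ with $\rho_j<0$ on $S_j$. If $\eps$ is chosen small at each step, then $\rho_j|_Y=1$ outside the neighborhood of $S$ from ii). The open sets $\{\rho_j<0\}$ increase and cover $S$, so some $\rho_j$ is negative on $S$. By Sard's theorem there is a small $c>0$ such that $\rho_0=\rho_j+c$ is still negative on $S$ and $0$ is a regular value of $f=\rho_0|_Y$. Near $\{f=0\}$ the manifold $Y$ is minimal and $df\ne0$, so $f$ has no CR maxima there. Proposition \ref{tube} gives the tube.
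\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Combine Proposition \ref{generic} and Theorem \ref{thm2}. Embeddings that are $\cC^\infty$ close are joined by a $\cC^\infty$ small isotopy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We saw in the introduction that a) implies b).

Suppose that c) fails at $p$. Choose coordinates centered at $p$ in which $Y\subset\{\Imag w=0\}$. Then $T_pY=\{w=0\}$, and $Y$ is the graph of a real function $F$. Since $p$ is definite, the quadratic part of $F$ is $\zeta q$ plus a holomorphic polynomial, where $q$ is positive definite and $\zeta\ne0$. As $F$ is real, $\zeta$ is real and the holomorphic term vanishes. Changing the sign of $w$ if necessary, we may assume that $F$ has a nondegenerate minimum at $0$. For a small $t_0>0$ the sets
\[D_t=\{(z,t):\ z\text{ near }0,\ F(z)\le t\},\qquad0\le t\le t_0,\]
form a continuous family of closed balls in complex hyperplanes, with boundaries in $Y$ and $D_0=\{p\}$. Let $\Omega\supset Y$ have a $2$-strictly pseudoconvex exhaustion $u$. The restriction of $u$ to a complex hyperplane has a positive Levi eigenvalue at every point, so it has no local maxima. If $D_t\subset\Omega$, then $D_t$ therefore lies in the compact set $\{u\le\max_Yu\}$. The set of such $t$ is nonempty, open and closed in $[0,t_0]$. So every $n$-complete neighborhood of $Y$ contains $D_{t_0}$, and b) fails.

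Finally, assume c). By Theorem \ref{thm2} we may suppose that the finite set $S$ is not empty. Let $\beta$ be a smooth function on $Y$ that equals $|z|^2$ near each complex point and is positive elsewhere. Then $\sigma=\tau+\beta\circ\pi$ has nondegenerate minima on $S$. Take a small $\eps>0$ such that $d\beta\ne0$ on $\{0<\beta<\eps\}$. By Lemmas \ref{quadric} and \ref{analytic}, we may assume that the values of $\beta$ at its CR maxima in this set lie in a relatively closed set $\Lambda\subset(0,\eps)$ of measure zero. Lemma \ref{absorb} gives $1+\tau+G(\sigma)\in\cP$, with $G(0)<-1$ and $G=0$ on $[\eps,\infty)$.

Choose $c>1$ so that $-c>G(0)$ and $-c$ is a regular value of $G$ outside the null set $G(\Lambda)$. There is a unique $t_1$ with $G(t_1)=-c$. It lies in $(0,\eps)\setminus\Lambda$, and $G'(t_1)>0$. The function $\rho_0=c+\tau+G(\sigma)$ belongs to $\cP$ and is negative on $S$. Near its zero set $\{\beta=t_1\}$, the restriction $\rho_0|_Y=c+G(\beta)$ has the same critical points and CR maxima as $\beta$, so it has none. Proposition \ref{tube} gives a).
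\end{proof}

\begin{remark}
By \cite[Theorem 1]{S3}, all complex points can be isotoped to the models $w=|z|^2$ and $w=\bar z_1^2+|z_2|^2+\cdots+|z_n|^2$. The second is not definite. The first is definite and flat, so it rules out a basis of $n$-complete neighborhoods. For $n\ge2$ and any $k\ge2$, a further $\cC^2$ small isotopy, which creates no complex points, replaces the first model by
\[w=|z|^2+i|z_1|^{2k}.\]
This point is not flat. Otherwise some holomorphic function $u(z,w)$ with $u_w(0)\ne0$ would be real on $Y$. Averaging over $z\mapsto e^{i\theta}z$ shows that $u(0,w)$ would be real on the set of values of $|z|^2+i|z_1|^{2k}$. That set has interior points, so $u(0,w)$ would be constant. By Theorem \ref{thm3}, the new submanifold has a basis of $2$-strictly pseudoconvex tubes. Hence no finite jet at the complex points decides in general whether such a basis exists.
\end{remark}

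\begin{remark}
For the special models in \cite{S2,S3}, the neighborhoods are sublevel sets of a single function. Our tubes are constructed one at a time, and we do not claim this. We also leave open whether a generic submanifold of codimension $d>N$ has a basis of Stein tubes.
\end{remark}

\end{document}
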